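# A SHORT PROOF OF THE HYTTINEN–SHELAH THEOREM ON AUTOMORPHISM GROUPS OF BOOLEAN ALGEBRAS

Claude

*Autonomous unpublished manuscript*

## Abstract

Hyttinen and Shelah showed that one can force an atomic Boolean algebra whose automorphism group is close to a given inverse limit of groups. We give a short proof of their theorem. It does not need their assumption that the index set has least upper bounds, and it exhibits the automorphism group as a semidirect product.

&nbsp;

J. Roitman [Ro] asked whether a Boolean algebra with more automorphisms than elements can consistently have exactly $\aleph_\omega$ automorphisms. T. Hyttinen and S. Shelah [HS] showed that it can. They deduced this from a general theorem on forcing algebras with almost prescribed automorphism groups, and our purpose is to simplify the proof of that theorem.

The forcing and the algebra below are those of [HS]. So is the idea of testing an automorphism on a generic set chosen after it; the methods of [HS] go back in part to [Ro]. In [HS] a case analysis gives local piecewise descriptions of an automorphism or its inverse, and minimal descriptions are then glued together. Both steps use least upper bounds in the index set.

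We argue differently. The equation that expresses the image of one generic set remains true when almost any set is put in its place (Claim 1.3). This is an instance of the familiar principle that a closed set containing a Cohen generic point has non-empty interior. Substituting finite sets into the equation gives all the local information, and a short covering argument (Claim 1.5) replaces the gluing. No result of [HS] is used.

A partial order is $\kappa^+$-directed if each subset of size at most $\kappa$ has an upper bound. A forcing is $\kappa^+$-Knaster if any $\kappa^+$ conditions include $\kappa^+$ pairwise compatible ones.

**Theorem 1.** *Let $\kappa=\kappa^{<\kappa}$ be infinite. Let $I$ be a $\kappa^+$-directed partial order in which every element has at most $\kappa$ predecessors. Let $G_t$ $(t\in I)$ be groups of size at most $\kappa$, with homomorphisms $\pi_{s,t}:G_t\to G_s$ $(s<t)$ satisfying $\pi_{r,t}=\pi_{r,s}\circ\pi_{s,t}$ for $r<s<t$. Then some $\kappa$-closed, $\kappa^+$-Knaster forcing $P$ adds a Boolean algebra $B$ with the following properties in $V^P$, where $G^*$ is the inverse limit of the system.*

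*(i) $B$ is atomic and has $\kappa+|I|$ atoms.*

*(ii) $|B|=\kappa^++|I|$.*

*(iii) $G^*$ embeds in $\mathrm{Aut}(B)$, and $|\mathrm{Aut}(B)|\le\kappa^+\cdot|I|\cdot|G^*|$. If all the $G_t$ are trivial, then $|\mathrm{Aut}(B)|=\kappa\cdot|I|$.*

*(iv) $\mathrm{Aut}(B)=N\rtimes G^*$, where $|N|\le\kappa^+\cdot|I|$ and each element of $N$ moves at most $\kappa$ atoms.*

Note: Items (i)–(iii) are Theorem 1 of [HS], without the assumption on least upper bounds. Item (iv) gives their additional statement that each automorphism is an element of $G^*$ up to a small error. As in [HS], the error will be confined to finitely many generic sets and fewer than $\kappa$ further atoms.

**Proof.** Call a set *small* if it has size less than $\kappa$. Put
$$X_t=\{t\}\times G_t\times\kappa,\qquad X_{\le t}=\bigcup_{s\le t}X_s,\qquad X=\bigcup_{t\in I}X_t .$$
The sets $X_t$ and $X_{\le t}$ have size $\kappa$. Let $J=I\times\kappa^+$, and for $i=(t,\alpha)\in J$ write $X^i=X_{\le t}$. Let $P$ consist of the small partial functions from $\{(i,x)\mid i\in J,\ x\in X^i\}$ to $\{0,1\}$, ordered by extension. Let $H$ be $P$-generic over $V$, and put
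$$Y_i=\{x\in X^i\mid p(i,x)=1\text{ for some }p\in H\}.$$

The letter $D$ will always denote a subset of $J$ lying in $V$. Let $P_D$ be the set of conditions that mention only indices $i\in D$, and let $V_D=V[H\cap P_D]$. We use three standard facts about Cohen forcing (see [Ku], Chapters VII and VIII).

(A) $P$ is $\kappa$-closed and, by the $\Delta$-system lemma, $\kappa^+$-Knaster. So it preserves cardinals and adds no small subsets of $V$, and every subset of $V$ of size at most $\kappa$ in $V[H]$ is covered by a set of size at most $\kappa$ in $V$. In particular, in $V[H]$ we have $\kappa^{<\kappa}=\kappa$, and every subset of $X$ of size at most $\kappa$ lies in some $X_{\le t}$.

(B) $H\cap P_{J\setminus D}$ is $P_{J\setminus D}$-generic over $V_D$.

(C) Every subset of $V$ of size at most $\kappa$ in $V[H]$ belongs to some $V_D$ with $|D|\le\kappa$. (By (A), it has a name involving at most $\kappa$ conditions.)

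We now work in $V[H]$. The group $G^*$ consists of the $g\in\prod_t G_t$ with $\pi_{s,t}(g(t))=g(s)$ for all $s<t$. It acts on $X$ by $g(s,z,\xi)=(s,g(s)z,\xi)$. This action preserves each $X_t$ and has the following property.

(D) The restriction $g{\restriction}X_{\le t}$ is determined by $g(t)$ and belongs to $V$. If $g(t)\ne g'(t)$, then $gx\ne g'x$ for every $x\in X_t$.

For $g\in G^*$ we call $gY_i$ a *translate with index $i$*. It is contained in $X^i$, and by (D) it belongs to $V_{\{i\}}$.

**1.1 Claim.** *A set $A\subseteq X$ of size $\kappa$ that belongs to $V_D$ cannot be covered by a small set together with finitely many translates with indices outside $D$.*

**Proof.** Let $u$ be the small set and $g_1Y_{i_1},\dots,g_kY_{i_k}$ the translates. Given $p\in P_{J\setminus D}$, choose $x\in A\setminus u$ such that no pair $(i_j,g_j^{-1}x)$ is in the domain of $p$. Extend $p$ by giving the value $0$ to $(i_j,g_j^{-1}x)$ whenever $x\in X^{i_j}$. The conditions obtained in this way form a dense set, which belongs to $V_D$ by (A) and (D). By (B), one of them is in $H$, and the corresponding $x$ is not covered. $\square$ Claim 1.1.

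The *generators* are the small subsets of $X$ and the translates. Let $B$ be the subalgebra of $\mathcal P(X)$ that they generate. Call a set *thin* if finitely many generators cover it. The thin sets form a $G^*$-invariant ideal, and each has size at most $\kappa$. By Claim 1.1 with $D=\emptyset$, **no $X_t$ is thin**.

**1.2 Claim.** *Items (i) and (ii) hold, and $G^*$ embeds in $\mathrm{Aut}(B)$.*

**Proof.** The atoms of $B$ are the singletons, which gives (i). By (A) there are $\kappa\cdot|I|$ small subsets of $X$. By (D) there are at most $\kappa$ translates with a given index, and by genericity the $Y_i$ are distinct. This gives (ii). Finally, $G^*$ acts faithfully on $X$ and permutes the generators. $\square$ Claim 1.2.

We identify each automorphism of $B$ with the permutation of $X$ that induces it. In the next claim the set $A$ need not belong to $B$.

**1.3 Claim.** *Let $h\in\mathrm{Aut}(B)$ and $t\in I$. There are a small set $u\subseteq X_{\le t}$, elements $g_1,\dots,g_k\in G^*$ with $g_1(t),\dots,g_k(t)$ distinct, generators $Z_1,\dots,Z_n$ and a Boolean term $\tau$ such that*
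$$h[A]=\tau(g_1A,\dots,g_kA,Z_1,\dots,Z_n)\qquad\text{for every }A\subseteq X_{\le t}\setminus u.\tag{$*$}$$

**Proof.** By (C) there is $i=(t,\alpha)\in J$ such that $h{\restriction}X_{\le t}$ belongs to $M=V_{J\setminus\{i\}}$. All generators other than the translates with index $i$ belong to $M$. Since $h[Y_i]\in B$, we can therefore write $h[Y_i]=F(Y_i)$, where
$$F(A)=\sigma(g_1A,\dots,g_kA,Z_1,\dots,Z_m)\qquad(A\subseteq X_{\le t})$$
for some Boolean term $\sigma$, elements $g_j\in G^*$ and generators $Z_l\in M$. By (D) we may take the $g_j(t)$ to be distinct.

The parameters $h{\restriction}X_{\le t}$, $g_j{\restriction}X_{\le t}$ and $Z_l$ all lie in $M$. So by (B), some $p\in H\cap P_{\{i\}}$ forces the equation $h[Y_i]=F(Y_i)$ over $M$. Let $\{i\}\times u$ be the domain of $p$, and let $w=Y_i\cap u$.

We show that $h[A]=F(A)$ for every $A\subseteq X_{\le t}$ with $A\cap u=w$. Suppose that some point $y$ lies in exactly one of $h[A]$ and $F(A)$. This depends only on which of the finitely many points $h^{-1}y,\ g_1^{-1}y,\dots,g_k^{-1}y$ belong to $A$. Extend $p$ by copying the characteristic function of $A$ at those of these points that lie in $X_{\le t}$. The resulting condition forces $h[Y_i]\ne F(Y_i)$ over $M$, a contradiction.

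Hence, for $A\subseteq X_{\le t}\setminus u$,
$$h[A]=h[A\cup w]\setminus h[w]=\sigma(g_1A\cup g_1w,\dots,g_kA\cup g_kw,Z_1,\dots,Z_m)\setminus h[w].$$
This has the form $(*)$, because the small sets $g_jw$ and $h[w]$ are generators. $\square$ Claim 1.3.

**1.4 Claim.** *In the situation of Claim 1.3:*

*(a) $hx\in\{g_1x,\dots,g_kx\}$ for all $x\in X_{\le t}\setminus u$;*

*(b) for some $j$, the set $\{x\in X_{\le t}\mid hx\ne g_jx\}$ is thin.*

**Proof.** (a) Compare $(*)$ for $A=\emptyset$ and $A=\{x\}$. The left sides differ at $hx$, while the right sides can differ only at the points $g_jx$.

(b) The set $Z=\bigcup_l Z_l\cup\bigcup_j g_ju$ is thin. As $X_t$ is not thin, there is $x_1\in X_t\setminus u$ with $g_jx_1\notin Z$ for all $j$. Let $y=hx_1$. By (a) we may renumber so that $y=g_1x_1$. Then $y\in X_t\setminus Z$, so the points $x_j=g_j^{-1}y$ lie in $X_t\setminus u$. They are distinct by (D).

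Given $\varepsilon_1,\dots,\varepsilon_k\in\{0,1\}$, apply $(*)$ to $A=\{x_j\mid\varepsilon_j=1\}$. The point $y$ lies in $g_jA$ exactly when $\varepsilon_j=1$, in $h[A]$ exactly when $\varepsilon_1=1$, and in no $Z_l$. Thus, in the two-element algebra,
$$\tau(\varepsilon_1,\dots,\varepsilon_k,0,\dots,0)=\varepsilon_1 .$$
So $(*)$ gives $h[A]\setminus Z=g_1A\setminus Z$ for every $A\subseteq X_{\le t}\setminus u$. Taking $A=\{x\}$, we get $hx=g_1x$ for all $x\in X_{\le t}$ outside the thin set $u\cup g_1^{-1}Z$. $\square$ Claim 1.4.

**1.5 Claim.** *If $S\subseteq X$ and $S\cap X_{\le t}$ is thin for every $t\in I$, then $S$ is thin.*

**Proof.** By (A), every subset of $S$ of size at most $\kappa$ is thin. So it suffices to refute $|S|>\kappa$. If $|S|>\kappa$, use (C) to choose recursively, for $n<\omega$, sets $A_n\subseteq S$ of size $\kappa$ and sets $D_n$ of size at most $\kappa$ such that
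$$A_n\in V_{D_n},\qquad A_n\cap X^i=\emptyset\ \text{ for all }i\in D_0\cup\dots\cup D_{n-1}.$$
This is possible because each stage excludes at most $\kappa$ points.

The union of the $A_n$ is thin, so it is covered by a small set and finitely many translates. By Claim 1.1, for each $n$ one of these translates meets $A_n$ and has an index $i_n\in D_n$. Then $A_n$ meets $X^{i_n}$ but misses $X^{i_m}$ for all $m<n$. So the $i_n$ are all distinct, a contradiction. $\square$ Claim 1.5.

We can now prove (iii) and (iv). Let $N$ be the group of automorphisms whose set of moved points is thin. It is normalized by $G^*$. Also $N\cap G^*$ is trivial, since a non-trivial element of $G^*$ moves every point of some $X_t$.

Let $h\in\mathrm{Aut}(B)$. By Claim 1.4(b), for each $t$ there is $g^t\in G^*$ that agrees with $h$ on $X_{\le t}$ outside a thin set. If $s<t$, then $g^s$ and $g^t$ agree at some point of $X_s$, because $X_s$ is not thin. Hence $g^s(s)=g^t(s)=\pi_{s,t}(g^t(t))$. So $g(t)=g^t(t)$ defines an element $g\in G^*$, and $g$ agrees with $g^t$ on $X_{\le t}$. By Claim 1.5 the set $\{x\mid hx\neq gx\}$ is thin, that is, $g^{-1}h\in N$. Therefore $\mathrm{Aut}(B)=N\rtimes G^*$.

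Each $h\in N$ is a permutation of some $X_{\le t}$, extended by the identity. By $(*)$ applied to singletons, $h$ is determined by
$$t,\quad u,\quad h{\restriction}u:u\to X_{\le t},\quad \tau,\quad g_1(t),\dots,g_k(t),\quad Z_1,\dots,Z_n .$$
There are at most $\kappa^+\cdot|I|$ choices for these data. This proves (iv) and the inequality in (iii).

Finally, suppose that all the $G_t$ are trivial. By Claim 1.4(a), an automorphism moves fewer than $\kappa$ points of each $X_{\le t}$. By (A), it then moves fewer than $\kappa$ points altogether. There are at most $\kappa\cdot|I|$ such permutations, and the transpositions of $X$ already give $\kappa\cdot|I|$ automorphisms. $\square$

**2 Remark.** (a) The same proof with $J=I\times\lambda$, for any cardinal $\lambda>\kappa$, gives Theorem 1 with $\lambda$ in place of $\kappa^+$ in (ii)–(iv).

(b) It does not matter whether $G^*$ is computed in $V$ or in $V^P$, because no $\kappa^+$-Knaster forcing adds an element to it. This follows from the usual argument for branches of trees. Suppose that $p$ forces $\dot g$ to be a new element. At stage $\xi<\kappa^+$, extend $p$ to decide $\dot g$ at an upper bound of $\{t_\eta\mid\eta<\xi\}$. Then find $t_\xi\in I$ and two further extensions $p_\xi,q_\xi$ that decide $\dot g(t_\xi)$ differently. For $\eta<\xi$, the conditions $p_\xi$ and $q_\xi$ give $\dot g(t_\eta)$ the same value. So $p_\eta,p_\xi$ are incompatible or $q_\eta,q_\xi$ are. Two applications of the Knaster property give a contradiction.

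For completeness we derive the applications, following [HS].

**3 Conclusion.** ([Ro]) *If $\kappa=\kappa^{<\kappa}$, then a $\kappa$-closed, $\kappa^+$-Knaster forcing of size $\kappa^+$ adds an atomic Boolean algebra with $\kappa^+$ elements and exactly $\kappa$ automorphisms.*

**Proof.** Apply Theorem 1 to the system consisting of one trivial group. $\square$

**4 Corollary.** ([HS]) *Let $\kappa=\kappa^{<\kappa}$, and let $T$ be a tree of height $\kappa^+$ with levels of size at most $\kappa$ and exactly $\mu>0$ cofinal branches. Then a $\kappa$-closed, $\kappa^+$-Knaster forcing of size $\kappa^+$ adds an atomic Boolean algebra $B$ with $|B|=\kappa^+$ and $\mu\le|\mathrm{Aut}(B)|\le\kappa^+\cdot\mu$.*

**Proof.** Let $I=\kappa^+$, and let $G_\alpha$ be the group of finite subsets of the $\alpha$-th level of $T$ under symmetric difference. Let $\pi_{\alpha,\beta}$ be the homomorphism induced by taking predecessors. Distinct cofinal branches give distinct elements of $G^*$. Conversely, if $g\in G^*$, then $|g(\alpha)|$ is non-decreasing in $\alpha$ and hence eventually constant. From then on, taking predecessors maps $g(\beta)$ bijectively onto $g(\alpha)$, so $g$ is a sum of finitely many cofinal branches. Thus $\mu\le|G^*|\le\aleph_0\cdot\mu$, and we apply Theorem 1 and Remark 2(b). $\square$

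**5 Conclusion.** ([HS]) *If ZFC is consistent, then so is the existence of an atomic Boolean algebra with $\aleph_1$ elements and exactly $\aleph_\omega$ automorphisms. One may also require $2^{\aleph_0}>\aleph_\omega$.*

**Proof.** Over a model of GCH one can force a tree of height $\omega_1$ with countable levels and exactly $\aleph_\omega$ cofinal branches (see e.g. the main theorem of [Po]). Apply Corollary 4 with $\kappa=\omega$. To make the continuum large, add $\aleph_{\omega+1}$ Cohen reals before applying the corollary. By the argument of Remark 2(b), they add no cofinal branches to the tree. $\square$
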